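\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{as}[df]{Assumption}
\newcommand{\x}{\bm{x}}
\newcommand{\T}{\bm{T}}
\newcommand{\n}{\bm{n}}
\newcommand{\e}{\bm{e}}
\newcommand{\w}{\bm{w}}
\newcommand{\g}{\bm{\gamma}}
\newcommand{\p}{\bm{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{\bf Sharp Long-time Estimates for an Arc-shaped Vortex Filament
and the Speed of a Perturbed Circular Vortex Filament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Localized Induction Equation, a circular arc spanned between two
planes travels along its axis. For opening angles less than $\pi$, Aiki proved
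that a perturbation stays bounded except in the axial direction, where it grows
at most linearly in time. We obtain sharp forms of his estimates. Every perturbed
filament follows, for all time, an arc travelling at one constant speed, with an
error bounded by a constant times the $H^1$-norm of the initial perturbation.
To leading order, the relative loss of speed is half the relative loss of
impulse. In particular, every small perturbation other than a translation falls
behind the arc linearly in time. The smallness needed is that of the product of
the $L^2$-norms of the first and second derivatives, and we show that this
condition is sharp up to a constant. We also lower the exponent in the
higher-order estimate from $3$ to $5/3$, and prove that $5/3$ is optimal.
The results on position and speed extend to the semicircle and the circle with
no symmetry assumption.
\end{abstract}

\section{Introduction and Problem Setting}

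A thin vortex tube in an ideal fluid is often idealized as a curve, called a
vortex filament. The simplest law of motion for such a curve, due to Da Rios
\cite{DR}, is the Localized Induction Equation (LIE)
\[
\x_t=\x_s\times\x_{ss}.
\]
Here $\x(s,t)\in\R^3$, $s$ is the arc length, and $t$ is time.
Let $\e_1,\e_2,\e_3$ be the standard basis. Given $R>0$ and
$\theta\in(0,2\pi)$, put $L=\theta R$, $I=(0,L)$, and
$\bm b={}^t(-\sin\theta,\cos\theta,0)$. The problem
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
\x_t=\x_s\times\x_{ss}, & s\in I,\ t>0,\\[1mm]
\x(s,0)=\x_0(s), & s\in I,\\[1mm]
\x_s(0,t)=\e_2,\quad \x_s(L,t)=\bm b, & t>0,
\end{array}\right.
\end{equation}
governs a filament whose ends slide on two planes with normals $\e_2$ and
$\bm b$. One solution is the arc-shaped filament
\[
\x^R(s,t)=\x^R_0(s)+\frac tR\e_3,\qquad
\x^R_0(s)={}^t\Big(R\cos\frac sR,\ R\sin\frac sR,\ 0\Big).
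\]
We study $\p=\x-\x^R$, whose initial value is denoted by $\p_0$.

For $\theta<\pi$ and admissible perturbations of any size, Aiki
\cite[Theorem 2.3]{A} proved, in the notation of Section 2, that
\begin{align}
&\|(\varphi_1(t),\varphi_2(t))\|+\|\p_s(t)\|_1\le C\|\p_{0ss}\|,\label{old1}\\
&\|\p_{sss}(t)\|_1\le C\big(\|\p_{0ss}\|_2+\|\p_{0ss}\|_2^3\big),\label{old2}\\
&\|\varphi_3(t)\|\le C\big(\|\varphi_{0,3}\|+\|\p_{0ss}\|+\|\p_{0ss}\|^2t\big).
\label{old3}
\end{align}
He obtained linear growth for filaments that wind several times around the
axis, and asked whether it also occurs for small perturbations
\cite[Section 5.1]{A}.

Aiki and Higaki then proved that the circle is orbitally stable without symmetry
assumptions \cite{AH1,AH3}. They also proved that the arc is orbitally stable in
$H^2$ if $\theta\le\pi$ and orbitally unstable if $\theta>\pi$ \cite{AH3}.
These theorems control the shape of the filament and leave its position along
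the orbit free. Concerning the position, Jerrard and Smets \cite{JS} bounded the
speed of a closed filament in terms of its length and impulse. The slowing down
of a ring by Kelvin waves was studied numerically in \cite{BHT}. In \cite{AH2},
Aiki and Higaki constructed branches of rigidly moving closed filaments
bifurcating from the circle, and computed their loss of speed to second order in
the amplitude.

We determine the position for general perturbations. We show that the growing
part of $\p$ is exactly $ct\e_3$ for a constant $c$, and that the remainder is
of the size of the initial perturbation for all $t\ge0$. We compute $c$ to
leading order and find that it is negative for \emph{every} small non-constant
perturbation, which answers the question in \cite{A}. We also find the best
exponent in \eqref{old2}.

The main difficulty is the remainder, since any error in an estimate of the
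velocity accumulates with time. We avoid integrating the velocity, and bound the
second differences $z(t+\tau)-z(t)-z(\tau)+z(0)$ of the height $z$ instead.
These occur as a Taylor coefficient of a function built from the Lax pair.
The fast growing factors in this function cancel, so it obeys a bound of
exponential type that is independent of $t$ and $\tau$.

Section 2 contains the notation and the theorems for the arc, and Section 3
their proofs. The circle and the semicircle are treated in Section 4.
Section 5 discusses the scope of the results.

\section{Function Spaces, Notations, and Main Theorem}

We write $\|\cdot\|$ and $\|\cdot\|_m$ for the norms of $L^2$ and $H^m$ in the
variable $s$. For a matrix, $|\cdot|$ is the operator norm, and scalars are
identified with multiples of the identity. The rotation through the angle
$\alpha$ about the $\e_3$-axis is denoted by $Q_\alpha$, and $\T=\x_s$.
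Our class of perturbations is that of \cite{A}.

\begin{as}\label{as}
The curve $\x_0=\x_0^R+\p_0$ belongs to $H^4(I)$ and satisfies
\begin{description}
\item[(A1)] $|\x_{0s}|=1$ on $I$;
\item[(A2)] $\x_{0s}(0)=\e_2$, $\x_{0s}(L)=\bm b$, and
$\x_{0s}\times\x_{0sss}=\bm0$ at $s=0,L$;
\item[(A3)] $\e_2\cdot\x_0(0)=\bm b\cdot\x_0(L)=0$.
\end{description}
\end{as}

We call such $\p_0$ admissible. By \cite{A17} (see also \cite{A}), problem
\eqref{ibvp} then has a unique solution with
\begin{equation}\label{class}
\x\in\bigcap_{j=0}^2C^j\big([0,\infty);H^{4-2j}\big),\qquad
\T\in L^\infty(0,\infty;H^3),\qquad |\T|=1,
\end{equation}
and (A1)--(A3) persist for all time. We define the impulse deficit by
\[
\delta=1-\frac1{RL}\int_0^L\e_3\cdot(\x_0\times\x_{0s})\,ds .
\]
It is the relative amount by which the signed area of the sector bounded by the
horizontal projection of $\x_0$ falls short of that of the arc.

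\begin{Th}\label{th1}
Let $R>0$ and $\theta\in(0,\pi)$. There are $C_*,\eps_*>0$ such that, for every
admissible $\p_0$, the following hold with a unique constant
$c=c(\p_0)\in\R$.
\begin{description}
\item[(i)] For $m=1,2$ and all $t\ge0$,
\[
\big\|\p(t)-\big(\varphi_{0,3}(0)+ct\big)\e_3\big\|_m\le C_*\|\partial_s^m\p_0\|.
\]
\item[(ii)] For all $t\ge0$,
\[
\|\p_{sss}(t)\|_1\le C_*\big(\|\p_{0ss}\|_2+\|\p_{0ss}\|_2^{5/3}\big).
\]
\item[(iii)] We have $0\le\delta\le C_*\|\p_{0s}\|^2$ and
\[
\Big|c+\frac{\delta}{2R}\Big|\le C_*\|\p_{0s}\|^3\big(1+\|\p_{0ss}\|\big).
\]
If $\|\p_{0s}\|\le\eps_*$, then also $|c|+\|\p_{0s}\|^2\le C_*\delta$.
\item[(iv)] If $\|\p_{0s}\|\,\|\p_{0ss}\|\le\eps_*$, then
\[
-C_*\|\p_{0s}\|^2\le c\le-C_*^{-1}\|\p_{0s}\|^2 .
\]
Hence $\varphi_3\to-\infty$ linearly in $t$, uniformly in $s$, unless $\p_0$ is
constant.
\end{description}
\end{Th}

The power of the initial norm in (i) cannot be improved, as one sees at $t=0$.
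The next two theorems show that the exponent in (ii) and the hypothesis in (iv)
are sharp. In both, $R>0$ and $\theta\in(0,\pi)$ are arbitrary.

\begin{Th}\label{th2}
There are $C>0$ and smooth admissible perturbations with $\|\p_{0ss}\|_2$
arbitrarily large such that
$\sup_{t\ge0}\|\p_{sss}(t)\|_1\ge C^{-1}\|\p_{0ss}\|_2^{5/3}$.
\end{Th}

\begin{Th}\label{th3}
There is $C>0$ with the following property. For every $\eps>0$, among the smooth
admissible perturbations with
\[
0<\|\p_{0s}\|\le\eps,\qquad \|\p_{0s}\|\,\|\p_{0ss}\|\le C,
\]
there is one with $c>0$ and one with $c=0$.
\end{Th}

\section{Proof of Theorems \ref{th1}, \ref{th2}, and \ref{th3}}

By the scaling $\x\mapsto R\x(s/R,t/R^2)$ we may take $R=1$. We write
$\g=\x_0^1$.

\subsection{Periodic Filaments and Conserved Quantities}

The following setting covers both the arc and the circle. Fix
$\ell\in(0,2\pi]$ and $\delta_0\in(0,1)$, and put
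$\ov f=\ell^{-1}\int_0^\ell f\,ds$.

\begin{df}
An $\ell$-filament is a solution of the LIE on $\R\times[0,\infty)$ which
satisfies \eqref{class} on bounded intervals and
$\x(s+\ell,t)=Q_\ell\x(s,t)$. Its deficit is
$\delta=1-\ov{\e_3\cdot(\x\times\T)}$. If $\ell=2\pi$, we require in addition
that $\ov{\x}=\bm0$, $\ov{\x\times\T}=(1-\delta)\e_3$, and
$\delta\le\delta_0$ at $t=0$.
\end{df}

For $\ell$-filaments, norms are taken over $(0,\ell)$. Unless stated otherwise,
$C$ and the constants in $O(\cdot)$ depend only on $\ell$ and $\delta_0$.

A solution of \eqref{ibvp} with $\theta<\pi$ extends to a $2\theta$-filament.
Indeed, by (A1)--(A3), the functions $x_2$, $x_{2ss}$, and the first and third
derivatives of $x_1,x_3$ vanish at $s=0$. So the reflection
$\x(-s,t)=\mathrm{diag}(1,-1,1)\x(s,t)$ preserves \eqref{class}, and it also
preserves the LIE. The same holds at $s=\theta$, and the two reflections compose
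to $Q_{2\theta}$. The two definitions of $\delta$ agree.

Let $\bm F$ be a vector field, smooth near the filament, with
$\bm F\circ Q_\ell=Q_\ell\bm F$. Since $\x_t\times\T=\T_s$, two integrations by
parts give
\begin{equation}\label{weak}
\frac d{dt}\,\ov{\bm F(\x)\cdot\T}
=\ov{(\operatorname{curl}\bm F)(\x)\cdot\T_s}
=-\ov{\T\cdot\big((\T\cdot\nabla)\operatorname{curl}\bm F\big)(\x)} .
\end{equation}
This is the identity on which \cite{JS} is based. The choice
$\bm F=\e_3\times\x$ shows that $\delta$ is conserved. If $\ell=2\pi$, the
choices $\bm a\times\x$ and $|\x|^2\bm a$ with constant $\bm a$ show that
$\ov{\x\times\T}$ and $\ov{|\x|^2\T}$ are conserved. From
$\T_t=\T\times\T_{ss}$ we see that $\|\T_s\|$ is conserved, and hence so is
$E(\x)=\|\x_{ss}\|^2-\|\x_s\|^2$. Since $\g_{sss}=-\g_s$,
\begin{equation}\label{E}
E(\x-Q_\alpha\g-\bm a)=E(\x)\qquad(\alpha\in\R,\ \bm a\in\R^3).
\end{equation}

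The first lemma is an orbital stability estimate. It follows Hurwitz's proof of
the isoperimetric inequality; compare the use of the impulse in \cite{AH1,AH3}.

\begin{lm}\label{shape}
For an $\ell$-filament, $0\le\delta\le C\|\T-\g_s\|^2$. Put
$\eps=\sqrt\delta$ and $z(t)=x_3(0,t)$. There is $\alpha(t)\in\R$ such that
\[
\w=\x-Q_{\alpha(t)}\g-z(t)\e_3\qquad\text{satisfies}\qquad\|\w(t)\|_1\le C\eps .
\]
There is $\eps_0>0$ such that $\alpha$ can be taken continuous if
$\eps\le\eps_0$.
\end{lm}

\begin{proof}
Expand $x_1+ix_2=\sum_m\zeta_m(t)e^{i\mu_ms}$ with $\mu_m=1+2\pi m/\ell$.
By Parseval's identity,
\begin{equation}\label{pars}
1=\sum_m\mu_m^2|\zeta_m|^2+\ov{T_3^2},\qquad
\delta=\sum_m\mu_m(\mu_m-1)|\zeta_m|^2+\ov{T_3^2}.
\end{equation}
No $\mu_m$ lies in $(0,1)$, so $\mu_m(\mu_m-1)$ is comparable to $1+\mu_m^2$
unless $\mu_m\in\{0,1\}$. Subtracting $\g$ changes only $\zeta_0$, and the bounds
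on $\delta$ follow. We also get $0\le1-|\zeta_0|^2\le C\delta\le C\eps$.
Let $\alpha$ be an argument of $\zeta_0$. It can be chosen continuously for small
$\eps$, since $\zeta_0$ then does not vanish. This proves the lemma when
$\ell<2\pi$.

If $\ell=2\pi$, then $\mu_{-1}=0$, and it remains to bound $\zeta_{-1}$, the
horizontal part of $\ov\x$. For $\bm y=\x-\ov\x$ we have shown
$\|\bm y-Q_\alpha\g\|_1\le C\eps$. Hence
\[
\ov{|\x|^2\T}=2\,\ov{(\ov\x\cdot\bm y)\bm y_s}+\ov{(|\bm y|^2-1)\bm y_s}
=(1-\delta)\,\e_3\times\ov\x+O(\eps).
\]
The left side is conserved and $\ov\x=\bm0$ at $t=0$, so
$|\zeta_{-1}|\le C\eps$.
\end{proof}

We keep the notation $\eps,z,\alpha,\w$, and decrease $\eps_0$ when necessary.

\subsection{Uniform Motion of the Perturbed Filament}

\begin{pr}\label{affine}
For every $\ell$-filament there is $V\in\R$ such that
$|z(t)-z(0)-Vt|\le C\eps$ for all $t\ge0$. If $\eps\le\eps_0$, there is also
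$\Omega\in\R$ such that $|\alpha(t)-\alpha(0)-\Omega t|\le C\eps$ for all
$t\ge0$.
\end{pr}

Let $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and put
$j(\bm a)=-\frac i2\bm a\cdot\bm\sigma$, so that
\begin{equation}\label{prod}
j(\bm a)j(\bm a')=-\tfrac14\bm a\cdot\bm a'+\tfrac12j(\bm a\times\bm a'),\qquad
e^{\alpha j(\e_3)}j(\bm a)e^{-\alpha j(\e_3)}=j(Q_\alpha\bm a).
\end{equation}
For $\lambda=\xi+i\eta\in\mathbf C$ we use the Lax pair of Takhtajan \cite{Tak},
\begin{equation}\label{lax}
v_s=\lambda j(\T)v,\qquad v_t=j(\lambda\T\times\T_s-\lambda^2\T)v .
\end{equation}
It is compatible because $|\T|=1$ and $\T_t=\T\times\T_{ss}$. To
$v\in\mathbf C^2\setminus\{0\}$ we associate the unit vector
$\n=\n[v]=v^*\bm\sigma v/|v|^2$. If $\dot v=j(\bm a+i\bm a')v$ with real
$\bm a,\bm a'$, then
\begin{equation}\label{ric}
(\log|v|)^{\textstyle\cdot}=\tfrac12\bm a'\cdot\n,\qquad
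\dot\n=\bm a\times\n+\bm a'-(\bm a'\cdot\n)\n .
\end{equation}

Let $\Psi(s,t,\lambda)$ be the matrix solution of \eqref{lax} with
$\Psi(0,0,\lambda)=1$. It is entire in $\lambda$, has determinant $1$, and is
unitary for real $\lambda$. In the rest of this subsection, a subscript $t$
indicates the time and not a derivative. Put
\[
\Phi_t=\Psi(0,t,\cdot),\qquad
M_t=e^{-\ell j(\e_3)}\Psi(\ell,t,\cdot)\Phi_t^{-1}.
\]
Periodicity gives $e^{-\ell j(\e_3)}\Psi(s+\ell,t,\cdot)=\Psi(s,t,\cdot)M_0$.
Together with \eqref{ric}, this yields
\begin{equation}\label{M}
M_t=\Phi_tM_0\Phi_t^{-1},\qquad |M_t|\le e^{\ell|\eta|/2}.
\end{equation}
Let $M_t^\circ$ be the trace-free part of $M_t$. The Taylor expansions at
$\lambda=0$ begin with
\begin{equation}\label{taylor}
\Phi_t=1+\lambda j\big(\x(0,t)-\x(0,0)\big)+\cdots,\qquad
M_t^\circ=i\beta\lambda^d\sigma_3+\cdots .
\end{equation}
The first is Sym's formula \cite{Sym}, and follows from \eqref{lax} and the LIE.
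In the second, $d=0$ and $\beta=\sin(\ell/2)$ if $\ell<2\pi$. If $\ell=2\pi$,
iterating the first equation of \eqref{lax} twice gives
$M_t=-1+\pi\lambda^2j(\ov{\x\times\T})+\cdots$, so $d=2$ and
$\beta=-\pi(1-\delta)/2$. In both cases $|\beta|\ge C^{-1}$.

Fix $t_1,\dots,t_4\ge0$ with $t_1-t_2+t_3-t_4=0$. For a function $f$ of time put
\[
\Delta f=f(t_1)-f(t_2)+f(t_3)-f(t_4).
\]
For an eigenvalue $\rho$ of $M_0(\lambda)$, define
\[
X=\Phi_{t_1}(M_0-\rho^{-1})\Phi_{t_2}^{-1},\qquad
Y=\Phi_{t_3}(M_0-\rho^{-1})\Phi_{t_4}^{-1}.
\]
The following bound involves neither the times nor the curvature.

\begin{lm}\label{key}
For all $\lambda$ and both eigenvalues $\rho$, we have
$|X||Y|\le4e^{\ell|\eta|}$.
\end{lm}

\begin{proof}
By the Cayley--Hamilton theorem, $M_0-\rho^{-1}$ is the product of an
eigenvector $v$ for $\rho$ and a row vector. With $v_t=\Phi_tv$ we get
$|X|=|M_{t_2}-\rho^{-1}|\,|v_{t_1}|/|v_{t_2}|$, and likewise for $Y$.
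Since $|\rho^{-1}|\le|M_0|$, \eqref{M} gives
\begin{equation}\label{XY}
|X||Y|\le4e^{\ell|\eta|}\exp\big(\Delta\log|v_t|\big).
\end{equation}
Let $\n=\n[\Psi v]$ and $\mu=\n\cdot\T$. By \eqref{ric},
\begin{equation}\label{mu}
\partial_s\mu=\eta(1-\mu^2)+\n\cdot\T_s,\qquad
\frac d{dt}\log|v_t|=\Big(\frac\eta2\,\n\cdot(\T\times\T_s)-\xi\eta\mu\Big)
\Big|_{s=0}.
\end{equation}
The function $\mu$ is $\ell$-periodic in $s$, because $v$ is an eigenvector of
$M_0$. Let $\kappa=\sup_{s,t}|\T_s|$ and $|\eta|>\kappa$. At any zero of $\mu$,
the derivative $\partial_s\mu$ has the sign of $\eta$. By periodicity $\mu$ has
no zero, so it has one sign for all $s,t$. At a minimum point of
$|\mu(\cdot,t)|$, \eqref{mu} gives $|\eta|(1-\mu^2)\le\kappa\sqrt{1-\mu^2}$.
Hence $\sqrt{1-\mu^2}\le\kappa/|\eta|$ everywhere, and
\[
\Big|\frac d{dt}\log|v_t|+\xi\eta\operatorname{sgn}\mu\Big|
\le\kappa^2\big(1+|\xi/\eta|\big).
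\]
The operator $\Delta$ annihilates affine functions. Therefore
$\Delta\log|v_t|$ is bounded on the rays $\arg\lambda=\pm\pi/3,\pm2\pi/3$.
By \eqref{mu} it also vanishes on $\R$ and grows at most like $|\lambda|^2$ in
$\mathbf C$. The constants in these bounds depend on $\kappa$ and the times.

Now consider $U=\max_\rho\log(|X||Y|)$. Outside a discrete set, the eigenvalues
are locally holomorphic and $U$ is subharmonic. Since $e^U$ is continuous, $U$
is subharmonic in $\mathbf C$. Apply the Phragm\'en--Lindel\"of theorem
\cite{Lev} to $U-\ell|\eta|$ in the six sectors of opening $\pi/3$. By
\eqref{XY} its growth is of order at most $2<3$, so it is bounded above. It is at
most $\log4$ on $\R$, and hence it is at most $\log4$ in both half-planes.
\end{proof}

\begin{lm}\label{large}
We have $|\Delta z|\le C$.
\end{lm}

\begin{proof}
The matrix $\lambda^{-d}M_0^\circ$ is holomorphic and bounded by $C$ on the unit
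disc, and equals $i\beta\sigma_3$ at $0$. So on a disc $|\lambda|\le r_1$ with
$r_1\ge C^{-1}$, its eigenvalues are at least $|\beta|$ apart, and it has a
holomorphic spectral projection $\Pi$ with $\Pi(0)=\mathrm{diag}(1,0)$. For the
corresponding $\rho$ we have $M_0-\rho^{-1}=(\rho-\rho^{-1})\Pi$ and
$|\rho-\rho^{-1}|\ge|\beta||\lambda|^d$. By Lemma \ref{key}, the function
\[
(\Phi_{t_1}\Pi\Phi_{t_2}^{-1})_{11}\,(\Phi_{t_3}\Pi\Phi_{t_4}^{-1})_{11}
\]
is bounded by $C$ on $|\lambda|=r_1$. Since $\Pi^2=\Pi$ forces
$\Pi'(0)_{11}=0$, its derivative at $0$ is $-\frac i2\Delta z$ by
\eqref{taylor}. Cauchy's estimate completes the proof.
\end{proof}

To gain the factor $\eps$, we compare $M_t$ with its value for the unperturbed
filament. Put
\begin{gather*}
J=j(\lambda\e_2-\e_3),\qquad k=\sqrt{1+\lambda^2},\qquad
S=\frac{\sin(\ell k/2)}k,\\
M_*=e^{\ell J}=\cos(\ell k/2)-iS(\lambda\sigma_2-\sigma_3),\qquad
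B_*=(M_*)_{21}=-(M_*)_{12}=\lambda S .
\end{gather*}
The zeros of the entire function $S$ are $\pm\sqrt{(2\pi m/\ell)^2-1}$,
$m\ge1$. They are real because $\ell\le2\pi$. The non-zero ones are simple, and
$S$ vanishes to order $d$ at $0$. Fix $r_0\in(0,1/4)$ such that $S\ne0$ for
$0<|\lambda|\le4r_0$. Define
\[
\widetilde M_t=e^{-\alpha(t)j(\e_3)}M_te^{\alpha(t)j(\e_3)},\qquad
A_t=\frac{i\widetilde M_t^\circ}{S},\qquad B_t=(\widetilde M_t)_{21},
\]
and let $P_\lambda(y)=\pi^{-1}|\eta|/|y-\lambda|^2$ be the Poisson kernel.

\begin{lm}\label{approx}
Let $\eps\le\eps_0$ and $t\ge0$. Then
\begin{align}
&|A_t-(\lambda\sigma_2-\sigma_3)|+|B_t/B_*-1|\le C\eps
&&(|\xi|\le3r_0,\ |\eta|\le3),\label{close}\\
&\int_\R P_\lambda(y)\log\Big|\frac{B_t(y)}{B_*(y)}\Big|\,dy\le C\eps
&&(|\xi|\le2r_0,\ 0<|\eta|\le3).\label{pois}
\end{align}
\end{lm}

\begin{proof}
Let $\bm h=Q_{-s-\alpha(t)}\T-\e_2$. Then $\|\bm h\|\le C\eps$ and
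$\e_2\cdot\bm h=-|\bm h|^2/2$. By \eqref{prod}, $\widetilde M_t=H(\ell)$, where
\[
\partial_sH=\big(J+\lambda j(\bm h)\big)H,\qquad H(0)=1 .
\]
Thus $\widetilde M_t-M_*=O(\eps)$ for $|\lambda|\le4$. This gives \eqref{close}
on the boundary of the rectangle. By \eqref{taylor}, both $A_t$ and $B_t/B_*$
are holomorphic inside, so \eqref{close} follows from the maximum principle.

Put $f=B_t-B_*$. For real $\lambda$ the propagators are unitary, so $|f|\le2$.
Using Duhamel's formula twice, we also get
\[
|f(\lambda)|\le|\lambda|\,\Big|\int_0^\ell e^{-sJ}j(\bm h)e^{sJ}ds\Big|
+C\lambda^2\eps^2 .
\]
The conjugation rotates $\bm h$ through the angle $-ks$ about the unit vector
$(\lambda\e_2-\e_3)/k$. The component along this vector contributes at most
$C(\eps^2+\eps/k)$ to the integral. The rest contributes at most
$C|\hat{\bm h}(k)|$, where $\hat{\bm h}(k)=\int_0^\ell\bm he^{-iks}ds$. Hence
$|f|\le C(\eps+|\lambda||\hat{\bm h}(k)|+\lambda^2\eps^2)$ on $\R$. We use this
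bound for $|\lambda|\le1/\eps$, and $|f|\le2$ elsewhere. The Cauchy--Schwarz
inequality and Plancherel's theorem give
\begin{equation}\label{fint}
\int_\R\frac{|f(y)|}{1+y^2}\,dy\le C\eps .
\end{equation}

Let $y_m$ enumerate the non-zero zeros of $S$. Choose disjoint intervals $I_m$
centred at $y_m$, of a fixed half-length $r_2<r_0$. From the formula for $B_*$,
we have $B_*=(y-y_m)b_m(y)$ on $I_m$ with $|b_m|\ge C^{-1}$ and $|b_m'|\le C$.
Moreover $|B_*|\ge C^{-1}$ outside $[-3r_0,3r_0]\cup\bigcup_mI_m$. For $\lambda$
as in \eqref{pois} and $|y|\ge3r_0$, we have
$P_\lambda+|P_\lambda'|\le C/(1+y^2)$. Therefore \eqref{close} and \eqref{fint}
bound the part of the integral \eqref{pois} outside $\bigcup_mI_m$ by $C\eps$.

Let $\eps_m=\sup_{I_m}(|f|+|f'|)$. The function $f$ is bounded on $\R$ and has
exponential type at most $\ell/2$. By the Paley--Wiener theorem it equals its
convolution with a fixed Schwartz function. Thus $\eps_m\le C$, and \eqref{fint}
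gives $\sum_m\eps_m/(1+y_m^2)\le C\eps$. On $I_m$ write
$(B_t/B_*)(y_m+u)=1+\psi(u)/u$, where $|\psi|+|\psi'|\le C\eps_m$. Then
\[
\Big|\Big(1+\frac{\psi(u)}u\Big)\Big(1-\frac{\psi(-u)}u\Big)\Big|
\le1+C\eps_m+\frac{C\eps_m^2}{u^2}.
\]
We pair the points $y_m\pm u$ and apply this inequality with the smaller of the
two weights $P_\lambda(y_m\pm u)$. The excess weight is at most $Cu/(1+y_m^2)$,
and it multiplies a logarithm which is at most $C\eps_m/u$. So $I_m$ contributes
at most
\[
\frac C{1+y_m^2}\int_0^{r_2}\Big\{\log\Big(1+C\eps_m+\frac{C\eps_m^2}{u^2}\Big)
+\eps_m\Big\}du\le\frac{C\eps_m}{1+y_m^2}.
\]
Summing over $m$ proves \eqref{pois}.
\end{proof}

\begin{lm}\label{small}
If $\eps\le\eps_0$, then $|\Delta z|+|\Delta\alpha|\le C\eps$.
\end{lm}

\begin{proof}
\emph{Step 1.} Put $F=X_{12}X_{21}Y_{12}Y_{21}$. Let $v$ be an eigenvector of
$M_0$ for $\rho$, and write $v_t=\Phi_tv={}^t(p_t,q_t)$. For real $\lambda$ and
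$|v|=1$, unitarity gives $X=(\rho-\rho^{-1})v_{t_1}v_{t_2}^*$ and
$|B_t|=|\rho-\rho^{-1}||p_tq_t|$. Hence
$|F|=|B_{t_1}B_{t_2}B_{t_3}B_{t_4}|$ on $\R$, for both eigenvalues.

In each half-plane, $\max_\rho\log|F|-2\ell|\eta|$ is subharmonic, and it is
bounded above by Lemma \ref{key}. It is therefore at most the Poisson integral of
its boundary values. On the other hand, $B_*$ is of exponential type, is bounded
on $\R$, has only real zeros, and satisfies
$e^{-\ell|\eta|/2}|B_*(i\eta)|\to1/2$ as $|\eta|\to\infty$. So
$\log|B_*|-\ell|\eta|/2$ equals the Poisson integral of its boundary values
\cite{Lev}. From \eqref{pois} we conclude that
\begin{equation}\label{F}
|F|\le e^{C\eps}|B_*|^4\qquad(|\xi|\le2r_0,\ |\eta|\le3).
\end{equation}

\emph{Step 2.} Let $D$ be the rectangle $|\xi|<2r_0$, $|\eta|<3$, with the closed
discs of radius $r_0/2$ about $0$ and $\pm i$ removed. On $\ov D$ we have
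$S\ne0$, and $\lambda\sigma_2-\sigma_3$ has distinct eigenvalues $\pm k$ and
non-zero off-diagonal entries. By \eqref{close}, the pairs $(\lambda,\rho)$ with
$\lambda\in D$ form an unbranched double cover $\Sigma$ of $D$, and $p_tq_t\ne0$
on $\Sigma$. Thus
\[
K_p=\frac{p_{t_1}p_{t_3}}{p_{t_2}p_{t_4}},\qquad
K_q=\frac{q_{t_1}q_{t_3}}{q_{t_2}q_{t_4}}
\]
are holomorphic functions on $\Sigma$ without zeros. The vector
$e^{-\alpha(t)j(\e_3)}v_t$ is an eigenvector of $A_t$ whose eigenvalue does not
depend on $t$. By \eqref{close}, the ratio $e^{-i\alpha(t)}q_t/p_t$ is therefore
independent of $t$ up to a factor $1+O(\eps)$. Hence
\begin{equation}\label{pq}
K_q=e^{i\Delta\alpha}K_p\,(1+O(\eps))\qquad\text{on }\Sigma .
\end{equation}
Next, $X_{12}=(M_{t_2})_{12}\,p_{t_1}/p_{t_2}$ and
$X_{21}=(M_{t_2})_{21}\,q_{t_1}/q_{t_2}$, and likewise for $Y$. So
$F=K_pK_qB_*^4(1+O(\eps))$ on $\Sigma$. By \eqref{F} and \eqref{pq}, both
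$\log|K_p|$ and $\log|K_q|$ are at most $C\eps$. Exchanging $t_1$ with $t_2$ and
$t_3$ with $t_4$ shows that they are at least $-C\eps$. Let $\Gamma\subset D$
consist of the circles $|\lambda|=r_0$, $|\lambda-i|=r_0$ and the segment
$[ir_0,i-ir_0]$. The gradient estimate for harmonic functions gives
\begin{equation}\label{logder}
|K_p'/K_p|+|K_q'/K_q|\le C\eps\qquad\text{over }\Gamma .
\end{equation}

\emph{Step 3.} On $|\lambda|\le r_0$, the matrix $\lambda^{-d}M_0^\circ$ has
holomorphic eigenvectors $v^\pm$ with $v^+(0)={}^t(1,0)$ and $v^-(0)={}^t(0,1)$.
They correspond to the eigenvalues $\mp k+O(\eps)$ of $A_t$, where $k$ is the
root near $1$. Take $v=v^+$. Then $p_t$ has no zero in the disc, since at a zero
the eigenvalue would be $(A_t)_{22}=1+O(\eps)$. So on this sheet $K_p$ extends to
the disc without zeros, and $K_p=1-\frac i2(\Delta z)\lambda+\cdots$ by
\eqref{taylor}. The maximum principle extends the bound for $K_p'/K_p$ in
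\eqref{logder} to the disc. This gives $|\Delta z|\le C\eps$, and also
$K_p=1+O(\eps)$ at the point over $ir_0$ on the sheet of $v^+$.

In the same way, $K_q=1+O(\eps)$ at the point over $ir_0$ on the sheet of $v^-$.
By Rouch\'e's theorem, $-\det A_0=1+\lambda^2+O(\eps)$ has exactly one zero in
$|\lambda-i|<r_0$. So the two points over $ir_0$ are joined in $\Sigma$ by the
lift of a loop in $\Gamma$ that goes once around $i$. By \eqref{logder},
$K_p=1+O(\eps)$ at the second point as well. Now \eqref{pq} gives
$e^{i\Delta\alpha}=1+O(\eps)$. The quadruples $(t_1,\dots,t_4)$ form a convex
set, on which $\Delta\alpha$ is continuous and vanishes at the origin. Hence
$|\Delta\alpha|\le C\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
Let $f=z-z(0)$. Lemma \ref{small} for $\eps\le\eps_0$ and Lemma \ref{large} for
$\eps>\eps_0$ give $|f(t+\tau)-f(t)-f(\tau)|\le C\eps$ for all $t,\tau\ge0$.
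We conclude by the argument of Hyers \cite{Hy}. Consecutive terms of the sequence
$2^{-m}f(2^mt)$ differ by at most $2^{-m-1}C\eps$. So the sequence converges
uniformly, and its limit is within $C\eps$ of $f$. The limit is continuous and
additive, hence of the form $Vt$. The proof for $\alpha$ is the same.
\end{proof}

\subsection{The Speed of the Perturbed Filament}

Let $\eps\le\eps_0$. We use cylindrical coordinates $(r,\phi,x_3)$, with unit
vectors $\e_r,\e_\phi,\e_3$ evaluated along the filament. Put
\[
u=r-1,\qquad \omega=1-T_\phi=\tfrac12|\T-\e_\phi|^2\in[0,2].
\]
By Lemma \ref{shape}, the angle $\phi$ increases by $\ell$ over a period, and
\begin{equation}\label{om}
|u|\le C\eps,\qquad \omega\le|\w_s|^2+C\eps^2,\qquad
\ov{\omega^2}\le2\,\ov\omega\le C\eps^2 .
\end{equation}

\begin{pr}\label{speed}
If $\eps\le\eps_0$, then
\[
\tfrac32\inf_{t\ge0}\ov{\omega^2}-C\eps^3\le V-1+\frac\delta2\le
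\tfrac32\sup_{t\ge0}\ov{\omega^2}+C\eps^3 .
\]
\end{pr}

\begin{proof}
The fields $x_3r\e_\phi$ and $x_3r^{-1}\e_\phi$ have curls
${}^t(-x_1,-x_2,2x_3)$ and $-\nabla\log r$. By \eqref{weak},
\begin{equation}\label{two}
\frac d{dt}\,\ov{x_3rT_\phi}=1-3\,\ov{T_3^2},\qquad
\frac d{dt}\,\ov{x_3r^{-1}T_\phi}=\ov{r^{-2}(T_\phi^2-T_r^2)} .
\end{equation}
Write $\simeq$ for equality up to $O(\eps^3)$. The identities
$\ov{r^{-1}T_\phi}=1$ and $\ov{rT_\phi}=1-\delta$, together with \eqref{om}, give
\[
\ov u\simeq\ov{u^2}-\ov\omega,\qquad
\delta\simeq\ov\omega-\ov u\simeq2\,\ov\omega-\ov{u^2}.
\]
Since $T_\phi^2-T_r^2=1-4\omega+2\omega^2+T_3^2$ and $T_3^2\le2\omega$,
\[
\ov{r^{-2}(T_\phi^2-T_r^2)}\simeq
1-2\ov u+3\ov{u^2}-4\ov\omega+2\ov{\omega^2}+\ov{T_3^2}
\simeq1-\delta+2\ov{\omega^2}+\ov{T_3^2}.
\]
So the term $\ov{T_3^2}$ cancels for $Z=\ov{x_3(r+3r^{-1})T_\phi}$, and
\[
Z'(t)\simeq4-3\delta+6\,\ov{\omega^2}.
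\]
On the other hand, $x_3-Vt$ is bounded, so $Z(t)/t\to(4-\delta)V$ as
$t\to\infty$. Average in time and divide by $4-\delta$.
\end{proof}

We have $\|\w_s\|_{L^\infty}^2\le C\eps\|\w_s\|_1$, and
$\|\w_{ss}\|\le\|\T_s\|+C$. By \eqref{om},
$\ov{\omega^2}\le C\eps^3(1+\|\T_s\|)$. Therefore
\begin{equation}\label{law}
\Big|V-1+\frac\delta2\Big|\le C\eps^3\big(1+\|\T_s\|\big).
\end{equation}
This holds for $\eps>\eps_0$ too, because $\delta\le C$ and
$|V|\le\sup_t|\ov{\T\times\T_s}|\le C\|\T_s\|$.

\subsection{Proof of Theorem \ref{th1}}

Extend the solution to a $2\theta$-filament and put $c=V-1$. Uniqueness of $c$ is
clear from (i). Lemma \ref{shape} gives $\eps\le C\|\p_{0s}\|$. The reflection
symmetry makes $\zeta_0(t)$ real, and $|\zeta_0(0)-1|\le C\|\p_{0s}\|$. So there
is $\eps_1>0$ such that $\|\p_{0s}\|\le\eps_1$ implies $\eps\le\eps_0$ and
$\zeta_0(t)>0$ for all $t$. In this case we take $\alpha=0$. Then
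\[
\p=\w+(z(t)-t)\e_3,\qquad \|\p_{0s}\|\le C\eps,
\]
and (i) with $m=1$ follows from Lemma \ref{shape} and Proposition \ref{affine}.
If $\|\p_{0s}\|>\eps_1$, it follows in the same way, because then
$\|Q_\alpha\g-\g\|_1\le C\le C\eps_1^{-1}\|\p_{0s}\|$. By \eqref{E},
\[
\|\p_{ss}(t)\|^2\le\|\p_{0ss}\|^2+\|\p_s(t)\|^2 .
\]
Since $\p_{0s}$ vanishes at the ends, $\|\p_{0s}\|\le C\|\p_{0ss}\|$. This gives
the case $m=2$.

The displayed estimate in (iii) follows from \eqref{law} and
$\|\T_s\|\le C(1+\|\p_{0ss}\|)$. If $\|\p_{0s}\|\le\eps_1$, we have just seen
that $\|\p_{0s}\|^2\le C\delta$, while Proposition \ref{speed} and \eqref{om}
give $|c|\le C\delta$. Under the hypothesis of (iv) we have
$\|\p_{0s}\|^2\le C\eps_*$. For small $\eps_*$, the deficit $\delta$ is then
comparable to $\|\p_{0s}\|^2$, and $|c+\delta/2|\le\delta/4$. This proves (iv).

If $\|\p_{0ss}\|_2\le1$, then (ii) is contained in \eqref{old2}. Otherwise we use
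the conservation of
\[
\int_I\Big(|\T_{sss}|^2-\frac72|\T_s|^2|\T_{ss}|^2-14(\T_s\cdot\T_{ss})^2
+\frac{21}8|\T_s|^6\Big)ds,
\]
see \cite{A17} and \cite[Section 3.1]{A}. Let $a=\|\T_s\|$, which is constant,
and $W(t)=\|\T_s(t)\|_2$. By interpolation,
\begin{equation}\label{GN}
\|\T_s\|_{L^\infty}\le Ca^{3/4}W^{1/4},\qquad \|\T_{ss}\|\le Ca^{1/2}W^{1/2}.
\end{equation}
The last three terms of the integral are thus bounded by
$C(a^{5/2}W^{3/2}+a^5W)$. Young's inequality gives $W(t)\le C(W(0)+a^5)$.
Finally, $|\T|=1$ implies
$a\le C\|\x_{0s}\|^{2/3}\|\x_{0s}\|_3^{1/3}\le C(1+W(0))^{1/3}$, and (ii)
follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

Let $v\ne0$ solve \eqref{lax} with $\lambda=i\eta$, $\eta>0$. Put $\n=\n[v]$ and
$\bm\beta=\T\times\T_s$. By \eqref{ric},
\begin{equation}\label{bike}
\n_s=\eta\big(\T-(\T\cdot\n)\n\big),\qquad
\n_t=\eta^2\T\times\n+\eta\big(\bm\beta-(\bm\beta\cdot\n)\n\big).
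\end{equation}
Suppose that the tangent vectors at the two ends of the filament do not depend on
$t$. We call $v$ \emph{transversal} if $\n\cdot\T=0$ at both ends. At an end we
have $(\n\cdot\T)_t=-\eta(\bm\beta\cdot\n)\,\n\cdot\T$, so transversality at one
time implies transversality at all times.

We use the classical Darboux transformation of the LIE, also called the bicycle
transformation \cite{Tab}. The point to be checked is that it respects the
boundary conditions.

\begin{lm}\label{darboux}
Let $\x$ be a smooth solution of the LIE with $|\T|=1$. Then
$\tilde\x=\x-2\n/\eta$ is a solution with unit tangent
$\tilde\T=2(\T\cdot\n)\n-\T$. The matrix $G=1-2\lambda j(\n)/\eta$ maps solutions
of \eqref{lax} for $\x$ to solutions for $\tilde\x$.

If $v$ is transversal, then $\tilde\T=-\T$ and $(\tilde\x-\x)\cdot\T=0$ at the
ends, and $G$ preserves transversality at every $\lambda=i\eta'$ with
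$0<\eta'\ne\eta$.
\end{lm}

\begin{proof}
By \eqref{bike}, $\tilde\x_s=\tilde\T$ and
$\tilde{\bm\beta}:=\tilde\x_t=2(\bm\beta\cdot\n)\n-\bm\beta-2\eta\T\times\n$.
Using \eqref{prod}, which gives $j(2(\bm a\cdot\n)\n-\bm a)j(\n)=j(\n)j(\bm a)$,
we compare powers of $\lambda$ and find
\[
G_s+\lambda Gj(\T)=\lambda j(\tilde\T)G,\qquad
G_t+Gj(\lambda\bm\beta-\lambda^2\T)=j(\lambda\tilde{\bm\beta}-\lambda^2\tilde\T)G .
\]
So the system with coefficients $\tilde\T,\tilde{\bm\beta}$ is compatible. The
coefficient of $\lambda^2$ in its compatibility condition is
$\tilde\T_s+\tilde\T\times\tilde{\bm\beta}=\bm0$. Since
$\tilde\T\cdot\tilde{\bm\beta}=0$, we get
$\tilde{\bm\beta}=\tilde\T\times\tilde\T_s$. This proves the first part.

At $\lambda=i\eta'$ the matrix $G=1-(\eta'/\eta)\,\n\cdot\bm\sigma$ is
invertible. Where $\n\cdot\T=0$, it satisfies
$G^*(\T\cdot\bm\sigma)G=(1-\eta'^2/\eta^2)\,\T\cdot\bm\sigma$. The second part
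follows.
\end{proof}

Let $N$ be a large even integer and $\Lambda=2\pi N+\theta$. We start from the
solution $\g+t\e_3$ on $[0,\Lambda]\times\R$, a rescaling of the looped arc of
\cite{A}. For $m=1,\dots,N$ put $k_m=2\pi m/\Lambda$ and
$\eta_m=\sqrt{1-k_m^2}$, and let $J_m$ be the value of $J$ at $\lambda=i\eta_m$.
Its eigenvalues are $\pm ik_m/2$. Choose $v_*$ with $\n[v_*]=-\e_1$. Then
\[
v^{m}=e^{sj(\e_3)}e^{(s-i\eta_mt)J_m}v_*
\]
solves \eqref{lax} at $\lambda=i\eta_m$. It is transversal because
$e^{\Lambda J_m}=\pm1$. Apply Lemma \ref{darboux} with $v^1$, then with the image
of $v^2$, and so on. After $N$ steps we obtain a smooth solution $\x^N$. As $N$
is even, its end tangents are $\e_2$ and $\bm b$, and its ends lie on the planes
in (A3).

At $(s,t)=(0,0)$, the vector $v_*$ is an eigenvector of each matrix $G$ used. So
$\n=-\e_1$ and $\n\cdot\T=0$ there at every step. If $\T_s=\kappa\n$ at this
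point, \eqref{bike} gives $\tilde\T_s=(\kappa+2\eta)\n$. Therefore
\begin{equation}\label{peak}
|\x^N_{ss}(0,0)|=1+2\sum_{m=1}^N\eta_m\ge\frac N2 .
\end{equation}
This is the peak-height formula for higher-order Akhmediev breathers
\cite{CANB}, written for filaments.

The matrix $-i\eta_mJ_m$ has distinct real eigenvalues. Hence, as $t\to-\infty$,
$\n[v^m]$ converges in $C^\infty([0,\Lambda])$ to $Q_s\n_m$ for a constant vector
$\n_m$. Each step acts on $\T$ and on the vectors $\n[v^m]$ by a smooth pointwise
map that commutes with rotations. So $\x^N_s$ converges in
$C^\infty([0,\Lambda])$ to $Q_s\bm a$ for a constant $\bm a$. The boundary
condition gives $\bm a=\e_2$.

Put $\nu=\Lambda/\theta$ and $\x(s,t)=\nu^{-1}\x^N(\nu s,\nu^2t-t_0)$. This is a
smooth solution of \eqref{ibvp} with admissible data. If $t_0$ is large, then
$\|\p_{0ss}\|_2$ is comparable to $\nu^3$ and $a=\|\T_s\|\le C\nu$. At
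$t=t_0/\nu^2$, \eqref{peak} gives $\|\T_s\|_{L^\infty}\ge\nu^2/C$, and hence
$W\ge\nu^5/C$ by \eqref{GN}. Since $\|\p_{sss}\|_1\ge W-C\nu$, the theorem
follows on letting $N\to\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

We place half of a small loop at one end of the arc. A transversal solution of
\eqref{lax} will keep the term $\ov{\omega^2}$ in Proposition \ref{speed} large
for all time.

\emph{Step 1: the initial data.} There is $g\in C_c^\infty((0,\infty))$ with
$0\le g\le\pi$ and $\int_0^\infty(1-\cos g)\le5/2$ such that the solution of
\[
\chi'=\sin(\chi-g),\qquad\chi(0)=\pi/2,
\]
is negative at some point to the right of the support of $g$. To see this, first
take $g(\sigma)=4\arctan e^{-\sigma}$ on $[0,\sigma_0]$, $g=\pi/2$ on
$(\sigma_0,\sigma_0+\frac14)$, and $g=0$ afterwards. On $[0,\sigma_0]$ we have
$\chi=g/2$ and $1-\cos g=2\operatorname{sech}^2\sigma$. So the integral is less
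than $9/4$, and $\chi(\sigma_0+\frac14)<0$ if $\sigma_0$ is large. Then
approximate $g$ in $L^1$.

For large $\eta$ and $\nu\in[0,1]$, define $\x_0$ by
$\x_{0s}=Q_{s+\nu g(\eta s)}\e_2$, $x_{0,3}=0$, and (A3). The perturbation is
admissible, and
\[
\|\p_{0s}\|^2\le5/\eta,\qquad\|\p_{0ss}\|^2\le C\eta,\qquad
\|\p_0\|_{L^\infty}\le C\|\p_{0s}\|_{L^1}\le C/\eta .
\]
Here the norms are over $I$, and $C$ does not depend on $\eta$ or $\nu$. Since
$\zeta_0$ does not contribute to $\delta$ in \eqref{pars},
\begin{equation}\label{def5}
\theta\delta=\|\p_{0s}\|^2-\int_I\e_3\cdot(\p_0\times\p_{0s})\,ds
\le5\eta^{-1}+C\eta^{-2}.
\end{equation}

At $t=0$, the vector $\n=-Q_{s+\chi(\eta s)}\e_2$ solves the first equation of
\eqref{bike} if
\[
\chi'=\sin(\chi-\nu g)-\eta^{-1},\qquad \chi(0)=\pi/2 .
\]
For $\nu=0$ we have $\chi(\eta\theta)>\pi/2$. For $\nu=1$ we have
$\chi(\eta\theta)<0$, by the choice of $g$ and comparison. So
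$\chi(\eta\theta)=\pi/2$ for some $\nu=\nu_1\in(0,1)$. For this value,
\eqref{lax} has a transversal solution at $\lambda=i\eta$.

\emph{Step 2: $c>0$ for $\nu=\nu_1$.} Fix any $t\ge0$ and put
$y=\n\cdot\e_\phi$. At the ends $\e_\phi=\T$, so $y=0$ there. By \eqref{bike}
and $|\partial_s\e_\phi|\le2$,
\begin{equation}\label{y}
\big|y_s-\eta\big(1-\omega-(\T\cdot\n)y\big)\big|\le2 .
\end{equation}
We have $|\T\cdot\n-y|\le\sqrt{2\omega}$ and $\int_I\omega\le C/\eta$.
Integrating \eqref{y} over $I$ gives $\int_I(1-y^2)\le C\eta^{-1/2}$. Thus
$h=1-|y|$ satisfies $h(s_0)\le C\eta^{-1/2}$ at some point $s_0$.

From \eqref{y} we also get $-y_s\le\eta\omega+2-\eta h$, and so
\[
-4hy_s\le4h(\eta\omega+2-\eta h)\le\eta^{-1}(\eta\omega+2)^2 .
\]
Integrate over $[s_0,\theta]$ if $y(s_0)>0$, and over $[0,s_0]$ otherwise. In
both cases the left side gives $2-2h(s_0)^2$. Hence
$\int_I\omega^2\ge2\eta^{-1}-C\eta^{-2}$ for every $t$. By Proposition
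\ref{speed} and \eqref{def5},
\[
\theta c\ge\frac3\eta-\frac5{2\eta}-C\eta^{-3/2}>0
\]
for large $\eta$.

\emph{Step 3: $c=0$ for some $\nu\in(0,\nu_1)$.} Fix $\eta$. For small $\nu>0$,
Theorem \ref{th1} (iv) gives $c<0$. It suffices to show that $c$ is continuous in
$\nu$. By (ii), the tangent vectors are bounded in $H^3$ uniformly in $\nu$ and
$t$. The difference $\bm d=\T-\tilde\T$ of two of them vanishes at the ends and
satisfies
\[
\frac12\frac d{dt}\|\bm d\|_1^2=\int_I\big\{\bm d_s\cdot(\bm d\times\tilde\T_{sss})
-\bm d\cdot(\T_s\times\bm d_s)\big\}ds\le C_\eta\|\bm d\|_1^2 .
\]
So $\ov{x_3}(t)=\int_0^t\ov{\e_3\cdot(\T\times\T_s)}\,dt'$ is continuous in $\nu$
for each $t$. By (i), $1+c$ is the limit of $\ov{x_3}(t)/t$, uniformly in $\nu$.
Hence $c$ is continuous. Letting $\eta\to\infty$ proves the theorem.
\hfill$\Box$

\section{Long-time Behaviour of a Circular Vortex Filament}

We now consider the LIE on $\mathbb T=\R/2\pi R\mathbf Z$, where $\x^R$ is a
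circle. If $\x_0=\x_0^R+\p_0\in H^4(\mathbb T)$ and $|\x_{0s}|=1$, there is a
unique solution in the class \eqref{class}, by Tani and Nishiyama \cite{TN} (see
\cite[Theorem 4.1]{A}). A perturbation can now tilt the direction of travel, so
we set
\[
\bm P=\int_{\mathbb T}\x_0\times\x_{0s}\,ds,\qquad
\delta=1-\frac{|\bm P|}{2\pi R^2}.
\]
The next theorem shows that the translation and the phase in the orbital
stability of the circle can be taken to be affine functions of time.

\begin{Th}\label{ring}
Let $R>0$ and $\delta_0\in(0,1)$. There is $C>0$ with the following property.
For every $\x_0$ as above with $\delta\le\delta_0$, there are $\bm a\in\R^3$, a
rotation $Q$ with $Q\e_3=\bm P/|\bm P|$, and $c,\Omega\in\R$ such that the
uniformly moving circle
\[
\bm y(s,t)=\bm a+Q\Big(\x_0^R(s+\Omega t)+\Big(\frac1R+c\Big)t\,\e_3\Big)
\]
satisfies, for all $t\ge0$,
\[
\|\x(t)-\bm y(t)\|_1\le C\sqrt\delta,\qquad
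\|\x(t)-\bm y(t)\|_2\le C\|\p_{0ss}\| .
\]
Moreover, $0\le\delta\le C\|\p_{0s}\|^2$ and
\[
\Big|c+\frac\delta{2R}\Big|\le C\delta^{3/2}\big(1+\|\p_{0ss}\|\big).
\]
If $\x$ is the reflection of a solution of \eqref{ibvp} with $\theta=\pi$ and
admissible data, one can take $\Omega=0$.
\end{Th}

\begin{proof}
Let $R=1$. The computation \eqref{pars}, applied to $\x_0$, gives
$\delta\le1-P_3/2\pi\le C\|\p_{0s}\|^2$. After a rigid motion, $\x$ is a
$2\pi$-filament with deficit $\delta$, so $\delta\ge0$. Put $c=V-1$.

If $\eps\le\eps_0$, the $H^1$-estimate follows from Lemma \ref{shape} and
Proposition \ref{affine}, since $Q_\alpha\g=\g(\cdot+\alpha)$. If $\eps>\eps_0$,
it follows with $\Omega=0$, because the error in the phase costs at most
$C\le C\eps/\eps_0$.

The quantity $E$ is conserved and invariant under rigid motions. By \eqref{E},
$E(\x-\bm y)=E(\p_0)\le\|\p_{0ss}\|^2$. Together with
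$\|\p_{0s}\|\le\|\p_{0ss}\|$, this gives the $H^2$-estimate. The estimate for
$c$ is \eqref{law}.

For a reflected semicircle, $\bm P$ and the mean of $\x_0$ lie in the plane of
symmetry $x_2=0$. The rigid motion can then be chosen to commute with the
reflection. So $\zeta_0$ is real, and $\alpha$ is constant when $\eps\le\eps_0$.
\end{proof}

By the first estimate, $\delta=0$ only for circles. Hence every non-circular
closed filament that is sufficiently close in $H^2$ to a circle of the same
length travels strictly more slowly than that circle. In \cite{AH2} this was
shown for the bifurcating rigid motions.

\section{Concluding Remarks}

\subsection{On the Range of Angles}

Theorems \ref{th1} and \ref{ring} together cover $0<\theta\le\pi$. For
$\theta>\pi$, statement (i) of Theorem \ref{th1} is false, by the instability
theorem of \cite{AH3}. If the perturbation is symmetric about the midpoint, each
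half of the filament solves \eqref{ibvp} with angle $\theta/2$
\cite[Section 3.3]{A}. For such perturbations, Theorem \ref{th1} therefore holds
for all $\theta<2\pi$.

\subsection{Remaining Questions}

Theorem \ref{th3} identifies the threshold in Theorem \ref{th1} (iv) only up to a
constant. We have not determined its exact value, nor the largest value of
$c/\delta$ for perturbations that are small only in $H^1$. Theorem \ref{ring}
does not cover closed filaments with zero impulse, which are far from any circle
of the same length.

The computation of the speed uses only \eqref{weak} and Lemma \ref{shape}. The
uniform bound on the remainder depends on the Lax pair, and we do not know
whether it has an analogue for vortex rings of the Euler equation.

\end{document}
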